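\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\BB}{{\cal B}}
\newcommand{\LL}{{\cal L}}
\newcommand{\MM}{{\cal M}}
\newcommand{\UU}{{\cal U}}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\dd}{\,{\textup d}}
\newcommand{\step}[1]{\par\vspace{6pt}\textbf{Step #1.}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of global exact controllability\\ in infinite time of the Schr\"odinger equation}
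\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\textbf{Abstract.} We give a short proof of the theorem of Nersesyan and Nersisyan that the one-dimensional bilinear Schr\"odinger equation is globally exactly controllable in infinite time. The control is a sequence of resonant pulses with summable norms, and no moment problem has to be solved. The proof allows any initial state in $H^3_{(V)}$ and gives smooth controls and strong convergence. We also show that the local version of the theorem holds once a time weight is removed from the space of controls, and fails if the weight is kept.}\\

{\small\textbf{R\'esum\'e.} Nous donnons une preuve courte du th\'eor\`eme de Nersesyan et Nersisyan sur la contr\^olabilit\'e exacte globale en temps infini de l'\'equation de Schr\"odinger bilin\'eaire en dimension un. Le contr\^ole est une suite d'impulsions r\'esonnantes de normes sommables. La version locale du th\'eor\`eme est vraie si l'on retire un poids en temps de l'espace des contr\^oles, et fausse si on le conserve.}\\

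Keywords: Schr\"odinger equation, bilinear control, averaging, successive approximations

\tableofcontents

\section{Introduction}

We consider the control system
\begin{align}
i\dot z&=-\partial_x^2z+V(x)z+u(t)Q(x)z,\qquad x\in(0,1),\label{E:1}\\
z(t,0)&=z(t,1)=0,\label{E:2}\\
z(0,x)&=z_0(x),\label{E:3}
\end{align}
with fixed potentials $V,Q\in C^\infty([0,1],\R)$ and a real control $u$. The main theorem of Nersesyan and Nersisyan \cite[Theorem~3.8]{NN} says that, under Condition~\ref{C} below, for all normalized states $z_0\in H^{3+\sigma}_{(V)}$, $\sigma\in(0,2]$, and $z_1\in H^3_{(V)}$, some control $u\in L^1(\R_+,\R)$ makes $z_1$ a weak $H^3$ limit point of the trajectory as $t\to+\infty$. We give a direct proof of this theorem. It covers $\sigma=0$ as well, the control is smooth, and the convergence is strong.

We first describe the existing approaches. Local exact controllability in finite time is due to Beauchard \cite{B}, and was extended by Beauchard and Coron \cite{BC}. Its simplest proof, by Beauchard and Laurent \cite{BL}, has three ingredients: a smoothing estimate in $H^3$, the $C^1$ dependence of the solution on the control, and a trigonometric moment problem. Global results in finite time come from adding an approximate controllability theorem to a local theorem of this kind. See Nersesyan \cite{N} for $H^{3+\e}$, Morancey and Nersesyan \cite{MN} for systems in $H^4$, and Duca \cite{D1} for systems in $H^3$, up to phases and with $V=0$. Since the free evolution is recurrent, such results imply controllability in infinite time to the targets they cover. The argument of \cite{NN} carries the three ingredients over to the half-line. It also uses an inverse mapping theorem for multifunctions, and it appeals to \cite{BC,BL} at the states where the linearized system is not controllable.

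Our proof needs none of these tools. It starts from the observation that, in infinite time, approximate controllability is enough, provided that the cost of joining two nearby states is small. One can then correct the error infinitely many times at a finite total cost. Two facts give the required bound on the cost. First, if $M$ is a skew-Hermitian matrix with zero diagonal, one long and weak pulse realizes $e^M$ to any accuracy, at a cost bounded by a weighted Hilbert--Schmidt norm of $M$. Second, products of three such exponentials, with small exponents, carry any given state to every point of a neighborhood. No state is exceptional, and the only map that we linearize is a matrix exponential.

Several ideas are borrowed. The first fact is a form of the rotating wave approximation, justified in infinite dimension for periodic pulses by Chambrion \cite{Ch}; see also \cite{BCCS} for $L^1$ bounds on approximate controls. The estimate that gives convergence in $H^3$ goes back to Kato \cite{K}. Estimates of this type were used for approximate controllability in Sobolev norms by Boussa\"id, Caponigro and Chambrion \cite{BCC} and by Duca \cite{D2}, whose work is the closest to ours in method. In the second fact we move to a point where the linearization is onto and then move back, in the spirit of Coron's return method \cite{Co}. The usefulness of three non-zero modes is already visible in \cite[Theorem~2.6]{NN}, and recurrence is used there too. The final iteration is that of Banach's open mapping theorem. We prove everything that we need from these sources.

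The last section concerns the local statement \cite[Theorem~3.5]{NN}, whose controls are required to lie in a space with a weight in time. We prove this statement with all of its requirements except the weight. We then show, by a compactness argument of Ball--Marsden--Slemrod type \cite{BMS}, that it is false with the weight. The global theorem involves no weight, and its proof is independent of that section.

\vspace{14pt}\noindent\textbf{Notation}\\[6pt]
Let $\lag\cdot,\cdot\rag$ be the scalar product of $L^2=L^2((0,1),\mathbb C)$, linear in the first argument, and $\|\cdot\|$ the norm. The operator $A=-\partial_x^2+V$ with domain $H^2\cap H^1_0$ has simple eigenvalues $\la_j=\pi^2j^2+O(1)$ and an orthonormal basis of real eigenfunctions $e_j$, $j\ge1$. We put
$$
\om_{jk}=\la_j-\la_k,\qquad \Omega=\{\om_{jk}:j,k\ge1\},\qquad Q_{jk}=\lag Qe_k,e_j\rag .
$$
The space $H^r_{(V)}$ is defined by the norm $\|z\|_r^2=\sum_jj^{2r}|\lag z,e_j\rag|^2$. The phase space is
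$$
\Sigma=\{z\in H^3_{(V)}:\|z\|=1\},
$$
with the distance of $H^3_{(V)}$. It is connected, being a continuous image of $H^3_{(V)}\setminus\{0\}$. For $u\in L^1(\R_+)$ we write $\check u(\om)=\int_0^\infty e^{i\om t}u(t)\dd t$. The space of bounded operators on $X$ is $\LL(X)$. Statements of \cite{NN} are quoted from its arXiv version.

\section{Controllability of averaged system}

\subsection{Main result}

Let $\MM$ be the real Hilbert space of complex matrices $M=(M_{jk})_{j,k\ge1}$ such that
$$
M_{kj}=-\overline{M_{jk}},\qquad M_{jj}=0,\qquad |M|^2:=\sum_{j,k}(jk)^6|M_{jk}|^2<\infty .
$$
We identify $M$ with the operator given by $\lag Me_k,e_j\rag=M_{jk}$. It is skew-adjoint on $L^2$, and $\|Mz\|_3\le|M|\,\|z\|$ by the Cauchy--Schwarz inequality. Hence $M\mapsto e^M$ is a smooth map from $\MM$ to $\LL(H^3_{(V)})$, and each $e^M$ is a homeomorphism of $\Sigma$. In Section~\ref{S:av}, the equation $\dot y=My$ will appear as an average of \eqref{E:1}. It has the following local controllability property.

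\begin{theorem}\label{T:av}
For any $\tilde z\in\Sigma$ and $\e>0$, there is $B\in\MM$ with $|B|<\e$ such that
$$
\{e^{-B}e^Me^B\tilde z:\ M\in\MM,\ |M|<\e\}
$$
is a neighborhood of $\tilde z$ in $\Sigma$.
\end{theorem}

\subsection{Proof of Theorem \ref{T:av}}

In this proof, matrix entries that are not specified are zero.

\step1 We first make three coordinates non-zero. Choose $p$ with $\lag\tilde z,e_p\rag\ne0$. For each $j\in\{1,2,3\}$ such that $\lag\tilde z,e_j\rag=0$, put $K_{jp}=1$ and $K_{pj}=-1$. Then $K\in\MM$, and $\lag e^{tK}\tilde z,e_j\rag=t\lag\tilde z,e_p\rag+O(t^2)$ for these $j$. Take $B=tK$ with $t>0$ small. Then $|B|<\e$, and the coordinates $w_j=\lag w,e_j\rag$ of $w=e^B\tilde z$ satisfy $w_1w_2w_3\ne0$.

\step2 We claim that every $y\in H^3_{(V)}$ has the form $rw+Mw$ with $r\in\R$ and $M\in\MM$. After subtracting a real multiple of $w$, we may assume that $\Re\lag y,w\rag=0$. Define $M'\in\MM$ by
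$$
M'_{j1}=-\overline{M'_{1j}}=\frac{\lag y,e_j\rag}{w_1},\qquad j\ge2 .
$$
Then $y-M'w$ is a multiple of $e_1$, and $\Re\lag y-M'w,w\rag=0$. Therefore $y-M'w=2iae_1/\overline{w_1}$ for some $a\in\R$. Define $M''\in\MM$ by
$$
M''_{jk}=\frac{ia\,\gamma_{jk}}{\overline{w_j}\,w_k}\quad(j,k\le3),\qquad
\gamma=\begin{pmatrix}0&1&1\\1&0&-1\\1&-1&0\end{pmatrix}.
$$
The row sums of $\gamma$ are $2,0,0$. Hence $M''w=2iae_1/\overline{w_1}$ and $y=(M'+M'')w$.

\step3 By Step 2, the smooth map $\Phi(r,M)=e^re^Mw$ from $\R\times\MM$ to $H^3_{(V)}$ has a surjective differential at the origin. Apply the inverse function theorem on the orthogonal complement of the kernel of this differential. It shows that the points $\Phi(r,M)$ with $|M|<\e$ cover a neighborhood of $w$. As $\|\Phi(r,M)\|=e^r$, those which lie in $\Sigma$ have $r=0$. So $\{e^Mw:|M|<\e\}$ is a neighborhood of $w$ in $\Sigma$, and we conclude by applying $e^{-B}$.\qed

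\section{Controllability of bilinear system}

\subsection{Well-posedness and recurrence}

Multiplication by $Q$ is bounded and symmetric on $L^2$. So for $z_0\in L^2$ and $u\in L^1_{loc}(\R_+,\R)$, problem \eqref{E:1}--\eqref{E:3} has a unique mild solution $\UU_t(z_0,u)$ in $C(\R_+,L^2)$, the operators $\UU_t(\cdot,u)$ are unitary, and the Duhamel formula gives
\begin{equation}\label{E:L2}
\|\UU_t(z,u)-\UU_t(z,\tilde u)\|\le\|Q\|_{L^\infty}\|u-\tilde u\|_{L^1(0,t)}\|z\| .
\end{equation}
In higher norms we only need the following estimate of Kato's type.

\begin{lemma}\label{L:K}
For any $R>0$ there is $C_R>0$ such that, if $T>0$, $u\in C^1([0,T],\R)$ and $|u(0)|+\int_0^T|\dot u|\dd t\le R$, then
$$
\|\UU_t(z,u)\|_r\le C_R\|z\|_r\qquad\text{for } t\in[0,T],\ z\in H^r_{(V)},\ r=3,4 .
$$
\end{lemma}

\begin{proof}
For every $a\in\R$, the domain of $(A+aQ)^2$ is
$$
\{z\in H^4:\ z=z''=0\text{ at }x=0,1\}=H^4_{(V)} .
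$$
On this space $(A+aQ)^2=\partial_x^4+P_a$, where $P_a$ is a second order operator whose coefficients are smooth in $x$ and polynomial in $a$. So for $|a|,|b|\le R$ the norms $N_a(z)=\|(A+aQ)^2z\|+\|z\|$ are uniformly equivalent to $\|z\|_4$, and
$$
N_b(z)\le(1+C|b-a|)N_a(z),\qquad C=C(R).
$$
The evolution with constant control $a$ preserves $N_a$. Multiplying the above inequalities over the jumps, we obtain the estimate with $r=4$ for step functions whose modulus and total variation are at most $R$. The step functions $u(\lfloor nt\rfloor/n)$ are of this kind and converge uniformly to $u$. By \eqref{E:L2} and the Fatou lemma, the estimate passes to the limit. The case $r=3$ follows by interpolating the linear operator $\UU_t(\cdot,u)$ between $L^2$ and $H^4_{(V)}$.
\end{proof}

The free evolution does not change the moduli of the coordinates $\lag z,e_j\rag$. It is therefore isometric on $H^3_{(V)}$, and its orbits are relatively compact. Given $z$, choose integers $n_l$ such that $e^{-in_lA}z$ converges and $n_{l+1}-n_l\to\infty$. Taking $T=n_{l+1}-n_l$, we see that
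\begin{equation}\label{E:rec}
\liminf_{T\to+\infty}\|e^{-iTA}z-z\|_3=0,\qquad z\in H^3_{(V)} .
\end{equation}

\subsection{Exact controllability in infinite time}

Our hypothesis is Condition~2.5 of \cite{NN} in dimension one.

\begin{condition}\label{C}
The potentials $V$ and $Q$ have the following properties:
\begin{enumerate}
\item[(i)] $\kappa:=\inf_{j,k\ge1}(jk)^3|Q_{jk}|>0$;
\item[(ii)] the numbers $\om_{jk}$, $j\ne k$, are pairwise distinct.
\end{enumerate}
\end{condition}

Fix $s\ge1$, and let $\Theta_0$ be the Banach space of real functions on $\R_+$ with finite norm
$$
\|u\|_{\Theta_0}=\|u\|_{L^1(\R_+)}+\|u\|_{H^s(\R_+)}+\|\check u\|_{\ell^2(\Omega)} .
$$
Increasing $s$ only strengthens the next theorem, so we take $s$ to be an integer.

\begin{theorem}\label{T:main}
Assume Condition \ref{C}.
\begin{enumerate}
\item[(a)] For any $z_0,z_1\in\Sigma$, there are a control $u\in\Theta_0\cap C^\infty(\R_+,\R)$ and times $t_n\to+\infty$ such that $\|\UU_{t_n}(z_0,u)-z_1\|_3\to0$.
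\item[(b)] For any $\tilde z\in\Sigma$ and $\e>0$, there is a neighborhood $O$ of $\tilde z$ in $\Sigma$ such that, for $z_0,z_1\in O$, this control can be chosen with $\|u\|_{\Theta_0}<\e$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) contains Theorem~3.8 of \cite{NN}, for which only the $L^1$ norm matters. The other two terms of $\|\cdot\|_{\Theta_0}$ are included because they appear in the local theorem of \cite{NN}; see Section~\ref{S:neg}.
\end{remark}

\subsection{Proof of Theorem \ref{T:main}}

A \emph{pulse} is a pair $(T,u)$ with $T\ge1$ and $u\in C_0^\infty((0,T),\R)$. Its norm is $\|u\|_{\Theta_0}$. Delaying a pulse does not change its norm, so the norm is subadditive under concatenation. For $z,z'\in\Sigma$, define the cost of approximate control
$$
c(z,z')=\sup_{\eta>0}\,\inf\big\{\|u\|_{\Theta_0}:\ (T,u)\text{ is a pulse},\ \|\UU_T(z,u)-z'\|_3<\eta\big\}\in[0,\infty].
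$$
It satisfies
\begin{equation}\label{E:tri}
c(z,z'')\le c(z,z')+c(z',z'').
\end{equation}
Indeed, let $a>c(z,z')$, $b>c(z',z'')$ and $\eta>0$. Some pulse of norm less than $b$ sends $z'$ into the open $\eta$-ball around $z''$. By Lemma~\ref{L:K}, it sends a whole neighborhood of $z'$ into this ball. It suffices to precede it by a pulse of norm less than $a$ that sends $z$ into that neighborhood.

The following estimate is established in Section~\ref{S:av}.

\begin{proposition}\label{P:av}
Under Condition \ref{C}, we have $c(z,e^Mz)\le2|M|/\kappa$ for all $z\in\Sigma$ and $M\in\MM$.
\end{proposition}

\step1 Let $\tilde z\in\Sigma$ and $\e>0$, and let $O$ be the neighborhood given by Theorem~\ref{T:av}. If $z=e^{-B}e^Me^B\tilde z$, then $\tilde z=e^{-B}e^{-M}e^Bz$. So any two points of $O$ are joined by six exponentials with exponents of norm less than $\e$. Proposition~\ref{P:av} and \eqref{E:tri} give
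\begin{equation}\label{E:loc}
c(z,z')\le12\e/\kappa\qquad\text{for all }z,z'\in O .
\end{equation}
In particular, the condition $c(z,z')+c(z',z)<\infty$ defines an equivalence relation on $\Sigma$ with open classes. Since $\Sigma$ is connected, $c$ is finite everywhere.

\step2 Let $z_0,z_1\in\Sigma$ and $a>c(z_0,z_1)$. We construct a control as in (a) with $\|u\|_{\Theta_0}<a$. In view of Step 1, this proves both (a) and (b).

Choose $a_n>0$ with $a_1>c(z_0,z_1)$ and $\sum_{n\ge1}a_n<a$. By \eqref{E:loc} with $\tilde z=z_1$, there are $\de_n\in(0,1/n)$ such that
$$
c(z,z_1)<a_{n+1}\qquad\text{whenever }z\in\Sigma,\ \|z-z_1\|_3<\de_n .
$$
Put $\zeta_0=z_0$. If $c(\zeta_{n-1},z_1)<a_n$, there is a pulse $(T_n,u_n)$ of norm less than $a_n$ such that $\zeta_n=\UU_{T_n}(\zeta_{n-1},u_n)$ satisfies $\|\zeta_n-z_1\|_3<\de_n$. Then $c(\zeta_n,z_1)<a_{n+1}$, and the induction continues. Let $u$ be the concatenation of all these pulses, and $t_n=T_1+\dots+T_n\ge n$. Then $u$ is smooth, $\|u\|_{\Theta_0}\le\sum a_n<a$, and $\UU_{t_n}(z_0,u)=\zeta_n\to z_1$ in $H^3_{(V)}$.\qed

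\subsection{Proof of Proposition \ref{P:av}}\label{S:av}

The truncations $M^N$ of $M$ to indices $j,k\le N$ satisfy $|M^N|\le|M|$ and $e^{M^N}z\to e^Mz$ in $H^3_{(V)}$. By its definition, $c(z,\cdot)$ is lower semicontinuous. We may therefore assume that $M$ has finitely many non-zero entries.

Fix $\chi\in C_0^\infty((0,1))$ with $\chi\ge0$ and $\int\chi=1$. For $T\ge1$, define a pulse by
$$
u_T(t)=\frac1T\,\chi\Big(\frac tT\Big)v(t),\qquad v(t)=\sum_{j\ne k}b_{jk}e^{-i\om_{jk}t},\qquad b_{jk}=\frac{iM_{jk}}{Q_{jk}} .
$$
The trigonometric polynomial $v$ is real because $b_{kj}=\overline{b_{jk}}$. By Condition~\ref{C}, its frequencies are distinct and $\beta:=(\sum|b_{jk}|^2)^{1/2}\le|M|/\kappa$. We shall prove that
\begin{equation}\label{E:two}
\limsup_{T\to\infty}\|u_T\|_{\Theta_0}\le2\beta,\qquad
\lim_{T\to\infty}\|e^{iTA}\UU_T(z,u_T)-e^Mz\|_3=0 .
\end{equation}
The proposition follows by letting $T\to\infty$ along a sequence for which $e^{-iTA}e^Mz\to e^Mz$ in $H^3_{(V)}$, which exists by \eqref{E:rec}.

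\step1 We estimate the norm. The Cauchy--Schwarz inequality and the Riemann--Lebesgue lemma give
$$
\|u_T\|_{L^1}^2\le\int_0^1\chi(\tau)|v(T\tau)|^2\dd\tau\longrightarrow\beta^2 .
$$
Each derivative of $u_T$ is $O(1/T)$ and is supported in $[0,T]$, so $\|u_T\|_{H^s}\to0$. Finally,
$$
\check u_T(\om)=\sum_{j\ne k}b_{jk}\,\check\chi\big(T(\om-\om_{jk})\big),\qquad \check\chi(0)=1,\qquad |\check\chi(\xi)|\le C/|\xi| .
$$
For fixed $j,k$, the sum of $|\om-\om_{jk}|^{-2}$ over $\om\in\Omega\setminus\{\om_{jk}\}$ is finite, because $\om_{pq}=\pi^2(p^2-q^2)+O(1)$ and $\sum_{p\ne q}(p-q)^{-2}(p+q)^{-2}<\infty$. Hence $\check\chi(T(\cdot-\om_{jk}))$ tends in $\ell^2(\Omega)$ to the indicator of $\{\om_{jk}\}$, and $\|\check u_T\|_{\ell^2(\Omega)}\to\beta$. This proves the first part of \eqref{E:two}.

\step2 We turn to the second part. We have $u_T(0)=0$ and
$$
\int_0^T|\dot u_T|\dd t\le\|\dot\chi\|_{L^1}\|v\|_{L^\infty}+\|\dot v\|_{L^\infty}.
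$$
By Lemma~\ref{L:K}, the operators $\UU_t(\cdot,u_T)$ are bounded on $H^3_{(V)}$ and on $H^4_{(V)}$, uniformly in $T\ge1$ and $t\le T$. By density, it suffices to prove the convergence for $z\in H^4_{(V)}$.

The function $y_T(\tau)=e^{iT\tau A}\UU_{T\tau}(z,u_T)$, $\tau\in[0,1]$, satisfies
\begin{equation}\label{E:int}
y_T(\tau)=z+\int_0^\tau\chi(\theta)F(T\theta)y_T(\theta)\dd\theta,\qquad F(t)=-iv(t)e^{itA}Qe^{-itA}.
\end{equation}
The operators $F(t)$ are uniformly bounded on $L^2$. So the functions $y_T$ are uniformly Lipschitz in $L^2$, besides being uniformly bounded in $H^4_{(V)}$. By the inequality $\|\cdot\|_3\le\|\cdot\|^{1/4}\|\cdot\|_4^{3/4}$ and the Arzel\`a--Ascoli theorem, they form a relatively compact family in $C([0,1],H^3_{(V)})$. Let $y$ be any limit point as $T\to\infty$.

The matrix element $\lag F(t)e_k,e_j\rag=-iQ_{jk}v(t)e^{i\om_{jk}t}$ is a trigonometric polynomial with constant term $M_{jk}$. For $j\ne k$ this follows from (ii), and for $j=k$ from the fact that $v$ has no constant term. Consequently, for all $j$ and $\tau$,
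$$
\int_0^\tau\chi(\theta)\lag F(T\theta)g(\theta),e_j\rag\dd\theta\longrightarrow\int_0^\tau\chi(\theta)\lag Mg(\theta),e_j\rag\dd\theta,\qquad g\in C([0,1],L^2).
$$
Indeed, this is the Riemann--Lebesgue lemma if $g$ takes values in the span of finitely many $e_k$, and such functions are dense in $C([0,1],L^2)$. Taking $g=y$ and passing to the limit in \eqref{E:int}, we obtain
$$
y(\tau)=z+\int_0^\tau\chi(\theta)My(\theta)\dd\theta .
$$
Since $\int\chi=1$, this gives $y(1)=e^Mz$ for every limit point $y$. Hence $y_T(1)\to e^Mz$ in $H^3_{(V)}$, which is the second part of \eqref{E:two}.\qed

\section{Non-controllability with weighted controls}\label{S:neg}

\subsection{Main result}

Write $\UU_\infty(z_0,u)$ for the set of weak $H^3_{(V)}$ limit points of $\UU_t(z_0,u)$ as $t\to+\infty$. Let $\BB$ be the space of real functions on $\R_+$ with
$$
\|u\|_\BB^2=\sum_{p\ge1}p^2\|u\|^2_{L^2(p-1,p)}<\infty .
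$$
Theorem~3.5 of \cite{NN} asserts that, for all $z_0,z_1$ near a given point of $\Sigma$, one has $z_1\in\UU_\infty(z_0,u)$ for some $u$ in $\Theta=\Theta_0\cap\BB$. Theorem~\ref{T:main}(b) gives this with $\Theta_0$ in place of $\Theta$. Since $\Theta\subset\BB\cap H^1(\R_+)$, the next result shows that the assertion cannot hold for $\Theta$ itself.

\begin{theorem}\label{T:neg}
For any $V,Q\in C^\infty([0,1],\R)$ and $z_0\in\Sigma$, the union of the sets $\UU_\infty(z_0,u)$ over $u\in\BB\cap H^1(\R_+)$ has dense complement in $\Sigma$.
\end{theorem}

\begin{remark}
The discrepancy can be traced to Lemma~2.12 of \cite{NN}. That lemma prescribes the values of $\check u$ on a sequence of frequencies with $\|u\|_\Theta$ arbitrarily small, which is incompatible with $|\check u(\om)|\le\|u\|_{L^1}$.
\end{remark}

\subsection{Proof of Theorem \ref{T:neg}}

Here we use the well-posedness theorem of Beauchard and Laurent \cite[Proposition~2]{BL}, in the form stated with a potential in \cite[Proposition~2.1]{MN}. Let $u,v\in L^2((0,1),\R)$ with $\|u\|_{L^2}<R$, let $\zeta\in C([0,1],H^3_{(V)})$, and let $\psi(0)\in H^3_{(V)}$. Then the solution of $i\dot\psi=A\psi+uQ\psi+vQ\zeta$ belongs to $C([0,1],H^3_{(V)})$, and
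$$
\sup_{t\le1}\|\psi(t)\|_3\le C_R\Big(\|\psi(0)\|_3+\|v\|_{L^2}\sup_{t\le1}\|\zeta(t)\|_3\Big).
$$

\step1 Apply this estimate to one solution of \eqref{E:1}, and then to the difference of two. For $u,\tilde u$ of norm less than $R$ in $L^2(0,1)$, we get
$$
\sup_{t\le1}\|\UU_t(\cdot,u)-\UU_t(\cdot,\tilde u)\|_{\LL(H^3_{(V)})}\le C_R^2\|u-\tilde u\|_{L^2(0,1)} .
$$
The choice $\tilde u=0$ shows that $\UU_t(\cdot,u)$ has norm at most $1+C_R^2\|u\|_{L^2(0,1)}$ for $t\le1$. Now put $[u]=\sum_{p\ge1}\|u\|_{L^2(p-1,p)}$. Writing the propagators as products over unit intervals and telescoping, we obtain, for $[u],[\tilde u]<R$,
\begin{equation}\label{E:lip}
\sup_{t\ge0}\|\UU_t(z_0,u)-\UU_t(z_0,\tilde u)\|_3\le C_R^2\,e^{2RC_R^2}\,[u-\tilde u]\,\|z_0\|_3 .
\end{equation}

\step2 For an integer $m\ge1$, let $K_m=\{u:\|u\|_\BB+\|u\|_{H^1}\le m\}$. By the Cauchy--Schwarz inequality, each $u\in K_m$ satisfies $[u]<2m$ and
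$$
\sum_{p>P}\|u\|_{L^2(p-1,p)}\le mP^{-1/2},\qquad P\ge1 .
$$
The embedding $H^1(0,P)\subset L^2(0,P)$ is compact. So for any $\eta>0$, the set $K_m$ has a finite $\eta$-net for the norm $[\,\cdot\,]$, made of compactly supported controls $\tilde u$ with $[\tilde u]<2m$. The trajectory of such a control is continuous in $H^3_{(V)}$ and eventually free, hence relatively compact. By \eqref{E:lip}, the set
$$
\{\UU_t(z_0,u):\ t\ge0,\ u\in K_m\}
$$
is totally bounded in $H^3_{(V)}$. Its closure is thus a compact subset of $\Sigma$, and it contains $\UU_\infty(z_0,u)$ for every $u\in K_m$. The space $\Sigma$ is complete, and it is an infinite-dimensional Hilbert manifold, so its compact subsets have empty interior. The Baire theorem, applied to the union over $m$, completes the proof.\qed

\end{document}
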